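\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\da}{\delta}
\newcommand{\sa}{\sigma}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Recovering utility in polynomial time}
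\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that utility can be recovered efficiently from noisy binary choices, whatever the distribution of the alternatives. The two alternatives in each choice problem are drawn independently from that distribution. The agent errs with a probability that is bounded below one half, but otherwise depends on the pair in an arbitrary way. For every model that is linear in $d$ features, we compute a utility that misranks at most an $\ep$ fraction of pairs, in time polynomial in $d$, $1/\ep$ and the number of digits in the data. The same algorithm comes within $\ep$ of the optimal prediction error under heteroskedastic logit or probit errors with an unknown link. For a general convex class of utilities, we reduce recovery to least-squares regression. The analogous classification problem, learning a halfspace with Massart noise, is cryptographically hard. We prove that this hardness returns if either the independence of the two alternatives or the transitivity of the preference is dropped.
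\end{abstract}
\maketitle

\section{Introduction}

A subject in a choice experiment sometimes picks the alternative that he likes less, and the analyst rarely knows how the frequency of such mistakes varies from one question to the next. \citet{cel2021,cel2023} propose a model that takes this ignorance seriously. Two alternatives are drawn at random. The better one is chosen with a probability that is bounded above one half, and nothing else is assumed about the errors. They prove that the utility that rationalizes the largest number of choices is a consistent estimator.

Their result leaves open whether recovery is feasible in a model with more than a few parameters. The estimator solves a problem that is NP-hard already for linear utilities. The sample size that guarantees a given accuracy in utility is exponential in the dimension of the choice space. And the guarantee requires both a lower bound on the density of the alternatives and a class of preferences with finite VC dimension.

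There is good reason to expect that the computational obstacle is real. A choice between $x$ and $y$ by an agent with a linear utility is a label for the vector $x-y$, and the errors just described are what learning theorists call Massart noise. Recovering a linear classifier under Massart noise, for an arbitrary distribution of examples, is impossible in polynomial time under a standard cryptographic assumption \citep{dkmr2022}.

We show that choice data escape this impossibility. Our main result (Theorem~\ref{thm:linear}) is a polynomial-time algorithm that recovers the preference, to any desired accuracy, in every model that is linear in a list of features. It needs no margin, and no assumption on the density, the tails or the covariance of the alternatives. The data are passive: the analyst does not pick the questions, and may never see the same alternative twice. The errors can be those of Chambers, Echenique and Lambert, or they can approach a coin toss near indifference, as in heteroskedastic logit and probit models.

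The theorem applies to subjective expected utility, to Choquet and rank-dependent models, and to the linear reward models that are fitted to human feedback. When the distribution of acts is rich enough, it delivers beliefs and the Bernoulli index in time polynomial in the number of states and prizes (Corollary~\ref{cor:seu}).

Our second result (Theorem~\ref{thm:convex}) goes beyond linear models. For any convex class of bounded utilities, recovery from noisy choices reduces to polynomially many least-squares regressions on that class. So noisy ordinal data can be handled efficiently whenever cardinal data can. The class may have infinite VC dimension.

The idea behind both results is to look for indifference classes before looking for a ranking. Take a candidate utility, and keep only the choice problems that it regards as near ties. Because the two alternatives are independent, such problems are never too rare. The choices made in them say almost nothing in favor of the candidate. They do speak in favor of the true utility, unless it too regards these problems as near ties. So either we can improve the candidate, or its level sets are close to true indifference classes. In the latter case we may treat each level set as a single alternative that is observed many times, and rank the level sets by majority.

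This argument only resolves utility differences that are not too small. For Theorem~\ref{thm:linear} we must resolve all of them, and they may range over exponentially many orders of magnitude. We apply the argument inside each quantile of the candidate, after a change of coordinates, and prove that a candidate that passes these local tests is globally correct. A failed test yields a cutting plane.

Finally, we show that the assumptions are what makes the problem tractable (Theorem~\ref{thm:limits}). If the two alternatives may be correlated, or if the preference may be intransitive, then recovery is as hard as learning a halfspace with Massart noise.

\paragraph{Related literature.}

The model and the question come from \citet{cel2021,cel2023}. Their estimator is a form of the maximum score estimator of \citet{manski1975}, and its worst-case hardness follows from \citet{johnson1978}. \citet{basu2020} compute VC dimensions for theories of choice under uncertainty. Efficient algorithms for learning from demand data, a different kind of observation, are given by \citet{zadimoghaddam2012} and \citet{balcan2014}.

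The closest work on linear utilities is \citet{ge2024}. They allow any distribution of pairs when choices are free of noise, and obtain efficient passive learning with noise when the distribution is isotropic and has well-behaved marginals. \citet{zhu2023} analyze maximum likelihood when the logit link is correct. Recent papers study what logit estimates recover when it is not \citep{pukdee2026}, preference data with an unknown link \citep{kallus2025}, and conditions on the covariates under which a surrogate loss can replace the maximum score criterion \citep{liu2026}. We know of no earlier polynomial-time algorithm that tolerates arbitrary bounded errors and an arbitrary distribution of alternatives, using passive comparisons alone.

For halfspaces with the noise of \citet{massart2006}, efficient recovery is known under distributional assumptions \citep{awasthi2015,dktz2020}; \citet{fotakis2022} treat label rankings with Gaussian features. Without such assumptions, efficient algorithms bring the prediction error down to the \emph{upper bound} on the noise rate \citep{dgt2019,ckmy2020,dkt2021}, which does not imply that they are close to the true halfspace. Lower bounds against doing better are due to \citet{ckmy2020}, \citet{dk2022}, \citet{nasser2022} and \citet{dkmr2022}. When the learner can compare the same items again and again, noise can be removed by sorting \citep{braverman2008}, and \citet{hopkins2020} use this to learn halfspaces from actively chosen comparisons. That route is closed when each alternative appears once.

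Our proofs borrow several tools. Conditioning on a band around the current hypothesis is standard in the distribution-specific work just cited. The iteration in Lemma~\ref{lem:classes} is analyzed like online gradient descent \citep{zinkevich2003}, and is related to the Isotron \citep{kalai2009} and to boosting on level sets \citep{globus2023}. Lemma~\ref{lem:trim} is a version of the outlier removal of \citet{blum1998} and \citet{dunagan2004}. Turning a region where the hypothesis errs too often into a cutting plane is an idea from \citet{ckmy2020}, and ranking by the number of wins when close comparisons are unreliable appears in \citet{ajtai2016}. Our contribution is the construction of indifference classes from independent pairs, and the argument that takes local tests to a global ranking.

\section{The Question}\label{sec:question}

An agent has utility $u^*$. We observe his choices from randomly drawn pairs, and know only that they lean in the direction of $u^*$. We ask for a procedure that finds a utility with nearly the same ranking as $u^*$, and whose demands on data \emph{and} computation are polynomial in the size of the model.

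The procedures in common use are fast, but they do not answer the question.

\begin{example}
There are three equally likely alternatives, with $x\succ y\succ z$. The agent chooses $x$ over each of the others with probability $0.6$, and always chooses $y$ over $z$. Against a random different opponent, $x$ wins with probability $0.6$ and $y$ with probability $0.7$. A logit model with one parameter for each alternative reproduces these winning rates, and therefore ranks $y$ above $x$ in all large samples.
\end{example}

The remedy in the example is obvious: take a majority vote for each pair. In a rich choice space, however, no pair is ever repeated. One could pool nearby alternatives, but in dimension $d$ this takes exponentially many pools. What we need is a small number of pools, each of which may be geometrically large but is almost constant in utility. They have to be found without knowing the utility.

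\section{The Model}\label{sec:model}

\subsection{Noisy choice data}

Let $\la$ be an unknown probability measure on a set $X$ of alternatives. An \df{observation} is a triple $(x,y,\ell)$. The alternatives $x$ and $y$ are independent draws from $\la$, and $\ell$ equals $1$ if the agent chooses $x$ and $-1$ if he chooses $y$. Observations are independent. If $q(x,y)=1-q(y,x)$ is the probability of choosing $x$, we write
\[
F(x,y)=2q(x,y)-1=\E[\ell\mid x,y].
\]
Thus $F(y,x)=-F(x,y)$. All sets and functions are taken to be measurable.

We use two conditions on the errors.

\begin{definition}
Let $\ta\in(0,1]$ and $r\geq0$. Choices are \df{$(\ta,r)$-accurate} if $F(x,y)\geq0$ whenever $u^*(x)\geq u^*(y)$, and $F(x,y)\geq\ta$ whenever $u^*(x)>u^*(y)+r$. When $r=0$ we say that errors are \df{bounded}.
\end{definition}

Bounded errors are the assumption of \citet{cel2023}, with $\ta=2\Theta-1$ in their notation.

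\begin{definition}
Let $\beta\in(0,1]$. Choices are \df{$\beta$-Fechnerian} if there is a nondecreasing concave function $\varphi:[0,\infty)\to[0,1]$, with $\varphi(0)=0$, such that
\begin{equation}\label{eq:envelope}
\beta\varphi(t)\leq F(x,y)\leq\varphi(t)\qquad\text{whenever } t=u^*(x)-u^*(y)\geq0.
\end{equation}
\end{definition}

The function $\varphi$ is unknown, and may jump at zero.\footnote{\citet{hopkins2020} also bracket choice probabilities between two functions of the utility difference.} Bounded errors are the special case where $\varphi(t)=1$ for all $t>0$ and $\beta=\ta$. Logit and probit errors are $1$-Fechnerian, as is any additive error in the utility difference with a symmetric unimodal distribution. If the scale of the error varies arbitrarily across pairs within a factor $k$, and the agent also answers at random with a pair-dependent probability of at most $p$, then choices are $(1-p)/k$-Fechnerian.

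\subsection{Measures of recovery}

For a function $v:X\to\R$ and $s\geq0$, let
\begin{align*}
L_s(v)&=\Pr\bigl(u^*(x)>u^*(y)+s,\ v(x)\leq v(y)\bigr),\\
R(v)&=\E\bigl[F(x,y)\,\one\{u^*(x)>u^*(y),\ v(x)\leq v(y)\}\bigr],
\end{align*}
where $x$ and $y$ are independent with law $\la$. The \df{ranking error} $L_0(v)$ is the probability of a strict preference that $v$ fails to reproduce, and $L_s$ disregards utility differences of at most $s$. The \df{regret} $R(v)$ weighs each misranked pair by how visible the agent's preference is. Predicting choices with $v$ leads to a probability of error at most $2R(v)$ above that of the best possible predictor.

With bounded errors $\ta L_0\leq R\leq L_0$, so the two measures are equivalent. With logit errors regret is the appropriate target, since a tiny utility difference leaves almost no trace in the data.

\section{Utility recovery in polynomial time}\label{sec:results}

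\subsection{Linear models}

Suppose that each alternative is described by $d$ features, recorded with $b$ binary digits. After a change of units, the choice space is
\[
X_{d,b}=\{x\in\Z^d:\norm{x}_\infty\leq2^b\}.
\]
Utility is $u^*(x)=w^*\cdot x$ for an unknown $w^*\in\R^d$. It does no harm if choice probabilities also depend on unrecorded aspects of the alternatives, because \eqref{eq:envelope} is preserved by averaging over them.

\begin{theorem}\label{thm:linear}
There is a randomized algorithm that, given $d$, $b$, $\beta$ and $\ep,\da\in(0,1)$, uses a number of observations and an amount of time polynomial in $d$, $b$, $1/\beta$, $1/\ep$ and $1/\da$, and has the following property. For every distribution $\la$ on $X_{d,b}$, every $w^*\in\R^d$, and all $\beta$-Fechnerian choices, it returns with probability at least $1-\da$ a linear utility $\hat u(x)=\hat w\cdot x$ with
\[
R(\hat u)\leq\ep.
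\]
In particular, when choices are $(\ta,0)$-accurate, a linear utility with $L_0(\hat u)\leq\ep$ can be found in time polynomial in $d$, $b$, $1/\ta$, $1/\ep$ and $1/\da$.
\end{theorem}

The polynomial has a high degree, and we have not tried to reduce it. The theorem settles whether the problem is tractable; it does not give the best rate.

Many theories of choice are contained in a linear model of moderate dimension.

\begin{example}
Let $S$ be a finite set of states and $K=\{k_0<\dots<k_J\}$ a finite set of monetary prizes. Subjective expected utility over acts $f\in\Delta(K)^S$ is linear in the probabilities $f(s)(k)$, with coefficients $\pi(s)u(k)$.

Choquet expected utility \citep{schmeidler1989} over acts $f\in K^S$ is, up to a constant,
\[
\sum_{j\geq1}\ \sum_{B\subseteq S}\bigl(u(k_j)-u(k_{j-1})\bigr)\,m(B)\,\one\{f\geq k_j\text{ on }B\},
\]
where $m$ is the M\"obius transform of the capacity. It is linear in the indicators, and polynomially many suffice if $m$ vanishes on sets above a fixed size. In the same way, rank-dependent utility over lotteries with probabilities on a grid is linear in the indicators that the probability of receiving at least $k_j$ takes a given value. In none of these cases does the analyst need to know the Bernoulli index $u$.
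\end{example}

\subsection{Anscombe-Aumann acts}

Theorem~\ref{thm:linear} recovers the ranking of the alternatives that $\la$ generates. To recover a cardinal representation, $\la$ must generate enough of them. Let $X=\Delta(K)^S$ and let $\la_0$ be the uniform distribution on $X$. Suppose that the agent has the subjective expected utility
\[
V(f)=\sum_{s\in S}\pi(s)\sum_{k\in K}u(k)f(s)(k),
\]
where $u$ is nondecreasing with $u(k_0)=0$ and $u(k_J)=1$. This is a standard representation in the sense of \citet{cel2023}.

\begin{corollary}\label{cor:seu}
Suppose that choices are $(\ta,0)$-accurate and that $\underline c\,\la_0\leq\la\leq\bar c\,\la_0$. In time polynomial in $\abs S$, $\abs K$, $1/\underline c$, $\log\bar c$, $1/\ta$, $1/\ep$ and $1/\da$, one can compute an affine function $\hat V$ such that, with probability at least $1-\da$,
\[
\sup_{f\in X}|\hat V(f)-V(f)|\leq\ep.
\]
\end{corollary}

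Evaluating $\hat V$ at bets and at sure prizes gives the probability of every event, and the utility of every prize, to within $\ep$. The upper bound $\bar c$ serves only to determine how many digits of each act must be read.

\subsection{Nonparametric classes}

Now let $X$ be arbitrary, and let $\U$ be a convex class of functions from $X$ to $[0,1]$. A \df{regression on $\U$ with tolerance $\alpha$} takes independent draws of $(x,Y)$, from any distribution with $Y\in[-1,2]$, and returns with a prescribed confidence a function $v\in\U$ such that
\[
\E(Y-v(x))^2\leq\inf_{u\in\U}\E(Y-u(x))^2+\alpha.
\]
Its cost includes the number of draws and the time needed to evaluate $v$.

\begin{theorem}\label{thm:convex}
Let $\U$ be convex and $u^*\in\U$. Let $\la$ be arbitrary, and suppose that choices are $(\ta,r)$-accurate with $r>0$. There is an algorithm that returns, with probability at least $1-\da$, a function $\hat u:X\to\R$ with
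\[
L_{8r}(\hat u)\leq\ep.
\]
It runs a number of regressions on $\U$ that is polynomial in $1/\ta$, $1/r$, $1/\ep$ and $1/\da$, with inverse-polynomial tolerance and failure probability. Its total cost is polynomial in these parameters and in the cost of one such regression.
\end{theorem}

With bounded errors the theorem applies to every $r>0$. It places no upper bound on $F$. On the other hand it disregards small utility differences, and $\hat u$ need not belong to $\U$.

\begin{example}
Let acts assign to each state a lottery on $[0,1]$ with at most $k$ prizes. Let $\U$ consist of the functions $f\mapsto\sum_s\int u_s\,df(s)$, where each $u_s\geq0$ is nondecreasing and $\sum_su_s(1)\leq1$. This class is convex, contains every normalized subjective expected utility, and has infinite VC dimension when $k\geq2$.

On a sample of $n$ acts, $\U$ is the convex hull of zero and at most $nk\abs S$ functions of the form $f\mapsto f(s)([t,1])$. So least squares is a quadratic program, and the Rademacher average of $\U$ is $O(\sqrt{\log(nk\abs S)/n})$; see \citet{boucheron2005}. Recovery therefore takes time polynomial in the number of states, with no restriction on the shape of the Bernoulli index.
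\end{example}

The theorem also covers max-min and variational utilities \citep{gilboa1989,maccheroni2006} over vectors of utility payoffs. Both classes are convex, and least squares is a quadratic program in the values and supergradients at the sample points. Here the cost of a regression is polynomial for each fixed number of states, with an exponent that grows with that number. Theorem~\ref{thm:convex} does not remove this growth.

\section{Independence, transitivity and precision}\label{sec:limits}

In the \df{Massart halfspace problem}, examples $(z,\ell)$ are drawn with $z$ from an unknown distribution $\nu$ on $X_{d,b}$. The label $\ell\in\{-1,1\}$ satisfies $\E[\ell\mid z]\sign(w^*\cdot z)\geq\ta$. The task is to find a classifier that disagrees with $\sign(w^*\cdot z)$ with probability at most $\ep$.

A solution has prediction error within $\ep$ of the optimum. \citet[Theorem 1.2]{dkmr2022} show that no polynomial-time algorithm achieves this, even for a constant $\ta$ and a small constant $\ep$, if the Learning with Errors problem in dimension $n$ cannot be solved in time $2^{n^{1-\Omega(1)}}$. They state their theorem for real-valued examples; the reductions below are unconditional and concern examples of finite precision.

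\begin{theorem}\label{thm:limits}
Each of the following strengthenings of Theorem~\ref{thm:linear}, for bounded errors, would give a polynomial-time algorithm for the Massart halfspace problem.
\begin{enumerate}
\item The law of $(x,y)$ may be any mixture of product measures $\la\otimes\la$, and the ranking error is measured under that mixture.
\item The utility difference $w^*\cdot(x-y)$ may be replaced by any skew-symmetric bilinear form in $(x,y)$. The output may be any efficiently computable asymmetric relation.
\item The number of observations is at most $b^a$ times a polynomial in $d$, $1/\ta$, $1/\ep$ and $1/\da$, for some constant $a<1$.
\end{enumerate}
\end{theorem}

The first statement has a lesson for experimental design. Drawing both alternatives from one pool makes recovery tractable, while drawing them from a pool that changes with each question does not in general. The second concerns the nontransitive theory of \citet{fishburn1982}. It also has finitely many parameters and finite VC dimension, so transitivity has a computational value that VC dimension does not detect.

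The third shows that the dependence on $b$ is not an artifact of our proof. The number of observations needed by the maximum score estimator to achieve a small ranking error does not depend on $b$ \citep{massart2006}. The number needed by an efficient estimator must grow almost linearly with it.

\section{Proofs}\label{sec:proofs}

We adopt the following conventions. Every step uses fresh observations. A step succeeds \df{with high probability} if its failure probability can be made at most $\da'$ at a cost polynomial in $1/\da'$. An algorithm that exceeds its polynomial time bound, which happens only if some step has failed, is stopped.

Each alternative that is drawn receives an independent tag $\xi$, uniform on $[0,1]$.\footnote{In an implementation, tags and regression outputs have polynomially many digits. The resulting errors are exponentially small and are absorbed in the tolerances.} We keep the notation $x$ and $\la$ for the tagged alternative and its law. Given a function $v$, we say that $x$ \df{precedes} $y$ if $(v(x),\xi_x)$ is lexicographically smaller than $(v(y),\xi_y)$.

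The letter $\mu$ denotes $\la$, or $\la$ conditioned on an efficiently recognizable set of inverse-polynomial measure. By discarding observations, we obtain at polynomial cost observations in which $(x,y)$ has law $\mu\otimes\mu$. This relies on the independence of the two alternatives. For sets $C$ and $C'$, let
\[
\bar F(C,C')=\E[\ell\mid x\in C,\ y\in C'].
\]
If both sets have inverse-polynomial measure, $\bar F(C,C')$ can be estimated to inverse-polynomial accuracy.

A \df{quantile partition} of $v$ into $M$ cells consists of $M$ consecutive intervals in the order of precedence, each of $\mu$-measure between $1/(2M)$ and $2/M$. The tags rule out atoms, so cutting at the empirical quantiles of a polynomial sample gives a quantile partition with high probability.

\subsection{Lemmas}

Fix $\ta$. Suppose that each cell $C$ of a partition has been assigned a number $c(C)$, its \df{center}, and fix a \df{radius} $r$. A cell is \df{tight} if
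\[
\mu\bigl(\abs{u^*-c(C)}>r\mid C\bigr)\leq\ta/16.
\]
A point $x\in C$ is \df{regular} if $C$ is tight and $\abs{u^*(x)-c(C)}\leq r$. The partition is \df{$(r,\tau)$-homogeneous} if centers can be chosen so that the points that are not regular have $\mu$-measure at most $\tau$. Centers are used only in the analysis.

\begin{lemma}\label{lem:classes}
Let $\U$ be a convex class of functions with values in $[0,1]$, and let $u^*\in\U$. Given $r_0,\tau,\da'\in(0,1)$, set
\[
M=\lceil748/(\ta^2r_0\tau\da')\rceil.
\]
Using $M^2+1$ regressions with tolerance $M^{-4}$, one can compute a quantile partition into $M$ cells with the following property. If choices are $(\ta,r)$-accurate for some $r\geq r_0$, then with probability at least $1-\da'$ the partition is $(r,\tau)$-homogeneous.
\end{lemma}

\begin{proof}
Use one regression to obtain some $v_1\in\U$. For $t=1,\dots,M^2$, compute a quantile partition of $v_t$ into $M$ cells, and let $C_t(x)$ be the cell that contains $x$. Turn each observation $(x,y,\ell)$ into a pair $(x,Y)$ with
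\[
Y=v_t(x)+\ell\,\one\{y\in C_t(x)\},
\]
and let $v_{t+1}$ be the result of regressing $Y$ on $x$. Return the partition from a uniformly random round $t$. We may assume that all partitions and regressions succeed, at a cost of $\da'/2$ in probability.

Norms and inner products are in $L^2(\mu)$. We have $\E[Y\mid x]=v_t(x)+G_t(x)$, where
\[
G_t(x)=\int_{C_t(x)}F(x,y)\,d\mu(y),\qquad\abs{G_t}\leq2/M.
\]
Write $P=v_t+G_t$. Then $\norm{v_{t+1}-P}^2\leq\norm{u-P}^2+M^{-4}$ for all $u\in\U$. By convexity we may take $u=v_{t+1}+M^{-2}(u^*-v_{t+1})$. Expanding the square and using $\norm{u^*-v_{t+1}}\leq1$ gives $\ip{v_{t+1}-P}{u^*-v_{t+1}}\geq-M^{-2}$. Hence
\begin{equation}\label{eq:descent}
\norm{v_{t+1}-u^*}^2\leq\norm{P-u^*}^2+\frac2{M^2}\leq\norm{v_t-u^*}^2-2\ip{G_t}{u^*-v_t}+\frac6{M^2}.
\end{equation}

Since $F$ is antisymmetric, for every bounded function $u$,
\begin{equation}\label{eq:symm}
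\ip{G_t}{u}=\frac12\sum_C\int_{C\times C}F(x,y)\bigl(u(x)-u(y)\bigr)\,d\mu(x)\,d\mu(y),
\end{equation}
where the sum is over the cells of round $t$. The oscillations of $v_t$ on these cells add up to at most $1$. So \eqref{eq:symm} gives $\ip{G_t}{v_t}\leq2/M^2$.

Let $e(C)$ be the probability that $\abs{u^*(x)-u^*(y)}>r$ when $x$ and $y$ are drawn independently from $\mu(\cdot\mid C)$, and let $e_t=\sum_C\mu(C)e(C)$. For $u=u^*$ the integrand in \eqref{eq:symm} is nonnegative, and it is at least $\ta r$ when $\abs{u^*(x)-u^*(y)}>r$. Therefore
\[
\ip{G_t}{u^*}\geq\frac{\ta r}2\sum_C\mu(C)^2e(C)\geq\frac{\ta r}{4M}\,e_t.
\]
Substituting both bounds in \eqref{eq:descent},
\[
\frac{\ta r}{2M}\,e_t\leq\norm{v_t-u^*}^2-\norm{v_{t+1}-u^*}^2+\frac{10}{M^2}.
\]
Summing over the $M^2$ rounds shows that the average of $e_t$ is at most $22/(\ta rM)$. By Markov's inequality, with probability at least $1-\da'/2$ the chosen round has $e_t\leq44/(\ta r\da'M)$.

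In each cell there is a point $y$ with $\mu(\abs{u^*-u^*(y)}>r\mid C)\leq e(C)$; take $c(C)=u^*(y)$. The cells that are not tight have total measure at most $16e_t/\ta$. The points farther than $r$ from their center have measure at most $e_t$. The sum is at most $17e_t/\ta\leq\tau$.
\end{proof}

\begin{lemma}\label{lem:majority}
Let choices be $(\ta,r)$-accurate. If $C$ and $C'$ are tight at radii $r_1$ and $r_2$, and $c(C)>c(C')+r_1+r_2+r$, then $\bar F(C,C')\geq3\ta/4$.
\end{lemma}

\begin{proof}
With conditional probability at least $1-\ta/8$ both alternatives are regular, and then $F(x,y)\geq\ta$. So $\bar F(C,C')\geq(1-\ta/8)\ta-\ta/8\geq3\ta/4$.
\end{proof}

The next lemma discards a few vectors so that no linear function is dominated by a few of the remaining ones. Given $d$, an integer $H\geq2$ and $\kappa\in(0,1)$, let $\Lambda(\kappa)$ be the least power of two $\Lambda\geq2$ such that
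\[
(d+1)\ln(1+2\Lambda H^4)\leq\kappa\Lambda.
\]
Then $\Lambda(\kappa)\geq1/\kappa$, and $\Lambda(\kappa)$ is bounded by a polynomial in $d$, $\log H$ and $1/\kappa$.

\begin{lemma}\label{lem:trim}
Let $\zeta_1,\dots,\zeta_n$ be integer vectors of norm at most $H$, in dimension at most $d+1$, and let $\Lambda=\Lambda(\kappa)$. One can compute in polynomial time a set $J$ of at least $(1-\kappa)n$ indices, and a centered ellipsoid $E$ that contains $\zeta_j$ for all $j\in J$, with the following property. Let $s(w)=\max_{\zeta\in E}\abs{w\cdot\zeta}$. If $\norm w\leq H$ and $s(w)\geq1$, then
\[
\frac1n\sum_{j\in J}\abs{w\cdot\zeta_j}\geq\frac{s(w)}{2\Lambda}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=1/(2\Lambda H^2)$ and $Q=\gamma I+\frac1n\sum_{j\in J}\zeta_j\zeta_j^\top$. Start with all indices in $J$. As long as some $j\in J$ has $\zeta_j^\top Q^{-1}\zeta_j>\Lambda$, delete it and update $Q$.

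A deletion multiplies $\det Q$ by $1-\zeta_j^\top Q^{-1}\zeta_j/n\leq e^{-\Lambda/n}$. The eigenvalues of $Q$ stay between $\gamma$ and $\gamma+H^2$. So the number of deletions is at most $(n/\Lambda)(d+1)\ln(1+H^2/\gamma)\leq\kappa n$.

For the final $Q$, let $E=\{\zeta:\zeta^\top Q^{-1}\zeta\leq\Lambda\}$. Then
\[
s(w)^2=\Lambda\,w^\top Qw\leq\frac12+\frac{\Lambda s(w)}n\sum_{j\in J}\abs{w\cdot\zeta_j},
\]
and $1/2\leq s(w)^2/2$ when $s(w)\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

The last sentence of the theorem follows from the rest, with $\beta=\ta$ and $\ta\ep$ in place of $\ep$. We prove the main statement in five steps.

\subsubsection{Normalization}\label{sec:normal}

Let $\ep_0=\ep/11$ and $\ta=\beta\ep_0$. Among the differences $z=x-y$ of points in $X_{d,b}$ such that $w^*\cdot z\geq0$ and $\varphi(w^*\cdot z)\leq\ep_0$, let $z_0$ maximize $w^*\cdot z$. Put $r=w^*\cdot z_0$. By \eqref{eq:envelope}, choices are $(\ta,r)$-accurate. By concavity, $\varphi(10r)\leq10\varphi(r)\leq10\ep_0$, and hence $R(v)\leq L_{10r}(v)+10\ep_0$ for every $v$. So it suffices to find a linear $\hat u$ with
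\begin{equation}\label{eq:goal}
L_{10r}(\hat u)\leq\ep_0.
\end{equation}
The algorithm does not know $r$.

From here on we use only $(\ta,r)$-accuracy, and \eqref{eq:envelope} for a nondecreasing $\varphi$ with $\varphi(0)=0$. These properties and the goal \eqref{eq:goal} involve $w^*$ only through the signs of $w^*\cdot z$ for $z\in X_{d,b+5}$. Indeed, those signs determine how any two utility differences compare, and how each compares with $0$, $w^*\cdot z_0$ and $10\,w^*\cdot z_0$. We may therefore replace $w^*$ by any vector with the same signs, redefining $r$ as $w^*\cdot z_0$, and $\varphi$ accordingly on the finite set of utility differences.

Consider the linear system in $w$ that requires $w\cdot z\geq1$ when $w^*\cdot z>0$, and $w\cdot z=0$ when $w^*\cdot z=0$, for $z\in X_{d,b+5}$. It is feasible. By Cramer's rule, a basic solution multiplied by its common denominator is an integer solution with entries at most $(d2^{b+5})^d$ in absolute value. So we assume that $w^*$ is such an integer vector, and set
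\[
H=(d2^{b+5})^{d+2}.
\]
For $x,y\in X_{d,b}$, the vectors $(1,x)$, $x-y$ and $(-u^*(y),w^*)$ then have norm at most $H$, and $\abs{u^*(x)-u^*(y)}\leq H$. Fix the parameters
\[
\kappa=\frac{\ep_0}{24},\qquad\Lambda=\Lambda(\kappa),\qquad\rho=\frac1{48\Lambda},\qquad\tau=\frac1{32\Lambda},
\]
\[
B=\log_2(2\Lambda H)+2,\qquad m=\lceil40B/\ep_0\rceil.
\]

\subsubsection{Resolving a window}

The next lemma splits a set of alternatives into cells on which utility varies much less than on the set as a whole. It does so at whatever scale $\sa$ utility happens to vary.

\begin{lemma}\label{lem:window}
Let $W$ be an efficiently recognizable set with $\la(W)\geq1/(2m)$. In polynomial time one can compute a subset $A\subseteq W$ and a partition of $A$ into polynomially many cells of inverse-polynomial measure, such that with high probability $\la(A)\geq(1-2\kappa)\la(W)$ and there is $\sa\in\{0\}\cup[1,2\Lambda H]$ for which
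\begin{enumerate}
\item the partition is $(r+\rho\sa,\tau)$-homogeneous under $\la(\cdot\mid A)$;
\item there are regular points $p^-,p^+\in A$ with $u^*(p^+)-u^*(p^-)\geq12\rho\sa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $x_1,\dots,x_n$ from $\la(\cdot\mid W)$. Apply Lemma~\ref{lem:trim} to the vectors $(1,x_j)$, and let $A=\{x\in W:(1,x)\in E\}$. The intersections of a quadratic inequality in $x$ with a halfspace form a class of VC dimension polynomial in $d$. By the Vapnik--Chervonenkis inequality \citep{boucheron2005}, a polynomial $n$ ensures with high probability that the empirical frequency of every such set is within $1/(16\Lambda)$ of its probability under $\la(\cdot\mid W)$. In particular, $\la(A\mid W)\geq1-\kappa-1/(16\Lambda)\geq1-2\kappa$.

Let $\U$ be the class of functions $x\mapsto\frac12+a\cdot(1,x)$ with $s(a)\leq\frac12$. It is convex, and its members take values in $[0,1]$ on $A$. In coordinates where $E$ is the unit ball, regression on $\U$ is linear least squares with regressors and coefficients of norm at most one. It is a convex program, and $N$ draws give tolerance $O(\sqrt{\log(1/\da')/N})$, so its cost is polynomial. Compute the partition of Lemma~\ref{lem:classes} for $\U$ and $\mu=\la(\cdot\mid A)$, with $r_0=\rho/2$.

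Let $c$ be a value of $u^*$ that is a median under $\mu$, and let $\sa=s((-c,w^*))$. Then $\abs{u^*-c}\leq\sa$ on $A$. If $\sa<1$, the integer-valued function $u^*$ equals $c$ on $A$. We reset $\sa=0$, and both claims are immediate.

Suppose that $\sa\geq1$. Lemma~\ref{lem:trim} gives
\begin{equation}\label{eq:spread}
\frac1n\sum_{j\in J}\abs{u^*(x_j)-c}\geq\frac\sa{2\Lambda},
\end{equation}
so $\sa\leq2\Lambda H$. The utility $\frac12+(u^*-c)/(2\sa)$ belongs to $\U$, and choices are $(\ta,r')$-accurate for it with $r'=\max\{\rho/2,\,r/(2\sa)\}$. By Lemma~\ref{lem:classes}, with high probability the partition is homogeneous at radius $r'$ for this utility. In the units of $u^*$ that radius is $\max\{\rho\sa,r\}\leq r+\rho\sa$, which proves (1).

Each term in \eqref{eq:spread} is at most $\sa$. So at least $n/(4\Lambda)$ of them are at least $\sa/(4\Lambda)=12\rho\sa$, and at least $n/(8\Lambda)$ of these come from the same side of $c$. Say it is the upper side; the other case is symmetric. By uniform convergence,
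\[
\mu(u^*\geq c+12\rho\sa)\geq1/(16\Lambda)>\tau.
\]
Also $\mu(u^*\leq c)\geq1/2>\tau$. Each of the two sets thus contains a regular point, which proves (2).
\end{proof}

\subsubsection{Finding a cut}

Suppose that the agent's choices contradict a candidate $\hat w$ on some set of pairs. We show how to separate $\hat w$ from $w^*$. The lemma does not require the set to be a product of tight cells. This matters, because the algorithm cannot tell which cells are tight.

\begin{lemma}\label{lem:cut}
Let $\hat w$ be a rational vector of polynomial length. Let $P$ be an efficiently recognizable set of pairs with inverse-polynomial probability, such that $\hat w\cdot(x-y)\leq0$ on $P$ and $\E[\ell\mid P]\geq\ta/2$. In polynomial time one can compute an integer vector $g$ such that, with high probability,
\[
\hat w\cdot g\leq0,\qquad w^*\cdot g\geq1,\qquad\norm g\leq nH.
\]
Here $n$ is polynomial and depends on neither $\hat w$ nor $P$.
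\end{lemma}

\begin{proof}
Scale $\hat w$ to be an integer vector. Split $P$ into the class where $\hat w\cdot(x-y)=0$ and the classes where $\abs{\hat w\cdot(x-y)}$ lies between consecutive powers of $1+\ta/32$. The number $N$ of classes is polynomial. The integral of $F-\ta/4$ over $P$ is at least $\ta\Pr(P)/4$. So some class has probability at least $\ta\Pr(P)/(4N)$ and a conditional mean of $\ell$ of at least $\ta/4$. By sampling we find, with high probability, a class $P'$ of inverse-polynomial probability with $\E[\ell\mid P']\geq\ta/8$.

Draw $n$ observations $(x_j,y_j,\ell_j)$ from $P'$, and put $z_j=x_j-y_j$. Apply Lemma~\ref{lem:trim} to the vectors $z_j$, with $\ta/64$ in place of $\kappa$, and write $\Lambda'=\Lambda(\ta/64)$. The resulting set $J$ does not depend on the labels. Let
\[
g=\sum_{j\in J}\ell_jz_j.
\]

Put $\varphi_j=\varphi(\abs{w^*\cdot z_j})$. By \eqref{eq:envelope}, $\E\varphi_j\geq\E\ell_j\geq\ta/8$. By Hoeffding's inequality, with high probability the sums of $\ell_j$ and of $\varphi_j$ over all $j$ are both at least $\ta n/16$. At most $\ta n/64$ indices are deleted, so
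\begin{equation}\label{eq:sums}
\sum_{j\in J}\ell_j\geq\frac{\ta n}{32}\qquad\text{and}\qquad\sum_{j\in J}\varphi_j\geq\frac{\ta n}{32}.
\end{equation}

There is $a\geq0$ such that $a\leq-\hat w\cdot z_j\leq(1+\ta/32)a$ for all $j$. The first inequality in \eqref{eq:sums} then gives
\[
-\hat w\cdot g\geq a\Bigl(\sum_{j\in J}\ell_j-\frac{\ta n}{32}\Bigr)\geq0.
\]

Now condition on pairs $(x_j,y_j)$ for which the second inequality in \eqref{eq:sums} holds. Some $j\in J$ has $w^*\cdot z_j\neq0$, so $s=s(w^*)\geq1$. The numbers $\varphi_j$ and $\abs{w^*\cdot z_j}$ are ordered in the same way. By \eqref{eq:envelope}, Chebyshev's sum inequality and Lemma~\ref{lem:trim},
\[
\E[w^*\cdot g]\geq\beta\sum_{j\in J}\varphi_j\abs{w^*\cdot z_j}\geq\frac\beta n\Bigl(\sum_{j\in J}\varphi_j\Bigr)\Bigl(\sum_{j\in J}\abs{w^*\cdot z_j}\Bigr)\geq\frac{\beta\ta ns}{64\Lambda'}.
\]
The terms $\ell_j\,w^*\cdot z_j$ are conditionally independent and lie in $[-s,s]$. By Hoeffding's inequality,
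\[
\Pr(w^*\cdot g\leq0)\leq\exp\Bigl(-\frac n2\Bigl(\frac{\beta\ta}{64\Lambda'}\Bigr)^2\Bigr).
\]
This is small for a polynomial $n$. Since $w^*\cdot g$ is an integer, it is at least $1$ whenever it is positive.
\end{proof}

\subsubsection{Testing a candidate}

Given a candidate $\hat u(x)=\hat w\cdot x$, we run the following test.
\begin{enumerate}
\item Compute a quantile partition of $\hat u$ under $\la$ into $m$ cells $W_1,\dots,W_m$, listed in increasing order. We call these \df{windows}.
\item Apply Lemma~\ref{lem:window} to each window, obtaining a set $A_i\subseteq W_i$ and a partition of it into cells.
\item For all $i<j$ and all cells $C\subseteq A_i$ and $C'\subseteq A_j$, estimate $\bar F(C,C')$ to within $\ta/8$.
\item If some estimate is at least $5\ta/8$, apply Lemma~\ref{lem:cut} to $P=C\times C'$ and return the cut $g$. Otherwise accept $\hat w$.
\end{enumerate}
In the last step the hypotheses of Lemma~\ref{lem:cut} hold, because $\bar F(C,C')\geq\ta/2$ and $C$ lies in an earlier window than $C'$.

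\begin{lemma}\label{lem:accept}
If all the steps of the test succeed and $\hat w$ is accepted, then $L_{10r}(\hat u)\leq\ep_0$.
\end{lemma}

\begin{proof}
Let $\sa_i$ and $p_i^\pm$ be given by Lemma~\ref{lem:window} for window $i$. Acceptance implies that $\bar F(C,C')<3\ta/4$ for all the pairs of cells that were examined. By Lemma~\ref{lem:majority}, tight cells $C\subseteq A_i$ and $C'\subseteq A_j$ with $i<j$ satisfy $c(C)\leq c(C')+3r+\rho(\sa_i+\sa_j)$. So for regular points $x\in A_i$ and $y\in A_j$ with $i<j$,
\begin{equation}\label{eq:local}
u^*(x)\leq u^*(y)+5r+2\rho(\sa_i+\sa_j).
\end{equation}

We remove the last term by using a window in between. Say that a pair $i<j$ is \df{separated} if there is $k$ with $i<k<j$ and $2\sa_k\geq\max\{\sa_i,\sa_j\}$. In that case, apply \eqref{eq:local} to $(x,p_k^-)$ and to $(p_k^+,y)$, and add the two inequalities:
\begin{align}
u^*(x)-u^*(y)&\leq10r+2\rho(\sa_i+2\sa_k+\sa_j)-\bigl(u^*(p_k^+)-u^*(p_k^-)\bigr)\notag\\
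&\leq10r+12\rho\sa_k-12\rho\sa_k=10r.\label{eq:global}
\end{align}

Almost all pairs are separated. Fix $j$, and consider the indices $i<j$ such that $(i,j)$ is not separated and $\sa_i\geq\sa_j$. If $i<i'$ are two of them, then $\sa_i>2\sa_{i'}$, since otherwise $i'$ would separate $(i,j)$. All scales lie in $\{0\}\cup[1,2\Lambda H]$, so there are at most $B$ such indices. Symmetrically, for each $i$ there are at most $B$ indices $j>i$ such that $(i,j)$ is not separated and $\sa_j\geq\sa_i$. In all, at most $2mB$ pairs are not separated.

Draw $x$ and $y$ independently from $\la$. Suppose that $x$ precedes $y$ and that $u^*(x)>u^*(y)+10r$. By \eqref{eq:global}, one of three events occurs.
\begin{itemize}
\item They lie in the same window. This has probability at most $2/m$.
\item They lie in windows $i<j$ that are not separated. This has probability at most $2mB\cdot4/m^2=8B/m$.
\item One of them is not a regular point of any $A_i$. This has probability at most $2(2\kappa+\tau)\leq6\kappa$.
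\end{itemize}
The total is at most $10B/m+6\kappa\leq\ep_0/2$. Finally, whenever $\hat u(x)\leq\hat u(y)$, the probability over the tags that $x$ precedes $y$ is at least $1/2$. Hence $L_{10r}(\hat u)\leq\ep_0$.
\end{proof}

\subsubsection{The algorithm}

We use the central-cut ellipsoid method \citep[Section 3.2]{gls1988} in the following form. Starting from a ball of radius $R_1$ in $\R^d$, the method proposes a rational point $\hat w$ in each round, and receives a nonzero rational vector $g$. Suppose that a fixed ball of radius $R_2$, inside the first, lies in every halfspace $\{w:g\cdot w\geq g\cdot\hat w\}$ so obtained. Then the number of rounds and the length of the proposed points are bounded by a polynomial in $d$ and $\log(R_1/R_2)$, and each round takes polynomial time.

Start from the ball of radius $H+1$ around the origin, and test each proposed point. If it is accepted, stop and return it. Otherwise pass the cut $g$ to the ellipsoid method. By Lemma~\ref{lem:cut}, every $w$ within distance $1/(2nH)$ of $w^*$ satisfies $g\cdot w\geq1/2>0\geq g\cdot\hat w$. So a point is accepted within a number of rounds that is polynomial in $d$ and $\log(nH)$. By Lemma~\ref{lem:accept}, that point satisfies \eqref{eq:goal}.

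It remains to allocate the failure probability. A round consists of one quantile partition, $m$ uses of Lemma~\ref{lem:window}, one batch of estimates and at most one use of Lemma~\ref{lem:cut}. Give each of these a failure probability $\da'$ equal to $\da$ divided by $m+3$ times the bound on the number of rounds. That bound depends on $\da'$ only through $\log n$, so $1/\da'$ can be taken to be polynomial. \qed

\subsection{Proof of Corollary~\ref{cor:seu}}

Drop the coordinate of the prize $k_0$ in each state. Then $X$ is a convex body in $[0,1]^d$, with $d=\abs S(\abs K-1)$. Consider any affine function whose range on $X$ has length one. Its coefficients have $\ell_1$-norm at most $\abs K$, so rounding the coordinates to multiples of $2^{-b}$ changes it by at most $\abs K2^{-b}$. Its density under $\la_0$ is at most $d$, because $X$ contains the two cones that join any level set to a maximizer and a minimizer. Hence rounding preserves the function's strict ranking of $(x,y)$, except with probability at most $\eta=4d\abs K\bar c\,2^{-b}$.

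Define ideal observations as follows. Round both alternatives. Keep the agent's choice if rounding preserves the strict ranking by $V$. Otherwise replace it by an error-free choice between the rounded alternatives, using a fair coin for ties. The ideal observations are $(\ta,0)$-accurate for a linear utility on a copy of $X_{d,b}$. A sample of $n$ rounded actual observations can be coupled with an ideal sample so that they differ with probability at most $n\eta$.

Run the algorithm of Theorem~\ref{thm:linear} on the rounded data, with target ranking error $\ep_1<1/4$ and failure probability $\da/2$. Its sample size $n$ is polynomial in $b$. So a polynomial $b$ makes $n\eta\leq\da/2$ and $\eta\leq\ep_1$. With probability at least $1-\da$ the output has ranking error at most $\ep_1$ on the rounded alternatives, and in particular is not constant. Rescale it to an affine function $\hat V$ with range $[0,1]$ on $X$. On the original alternatives, $L_0(\hat V)\leq\ep_1+2\eta\leq3\ep_1$. Therefore $V$ and $\hat V$ rank a pair differently with $\la_0\otimes\la_0$-probability at most $6\ep_1/\underline c^2$.

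Choose affine coordinates in which $\la_0$ has mean zero and identity covariance. Then $(x-y)/\sqrt2$ is isotropic and log-concave. Under any such distribution, two homogeneous halfspaces disagree with probability at least $c_0$ times the angle between their normals, where $c_0>0$ is a universal constant \citep[Lemma 3]{balcanlong2013}. So the angle $\omega$ between the gradients of $V$ and $\hat V$ is at most $6\ep_1/(c_0\underline c^2)$.

In these coordinates $X$ contains the unit ball and is contained in the ball of radius $d+1$ \citep{kls1995}. The linear functions given by the two unit gradients thus differ by at most $(d+1)\omega$ on $X$, and each has a range of length at least $2$. After both are rescaled to have range $[0,1]$, they differ by at most $2(d+1)\omega$. Take $\ep_1$ to be the smaller of $1/5$ and $c_0\underline c^2\ep/(12(d+1))$. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}

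We may assume that $r<1$, since otherwise $L_{8r}=0$. Apply Lemma~\ref{lem:classes} with $\mu=\la$, $r_0=r$, $\tau=\ep/72$ and $\da'=\da/2$. The number $k$ of cells that are not tight is at most $2\tau M$.

For each unordered pair of distinct cells, estimate $\bar F(C,C')$ to within $\ta/4$, with total failure probability $\da/2$. Write $C\to C'$ if the estimate is positive, and $C'\to C$ otherwise. By Lemma~\ref{lem:majority}, tight cells with $c(C)>c(C')+3r$ have $C\to C'$. Let $h(C)$ be the number of cells $D$ with $C\to D$.

Call $(C,C')$ \df{reversed} if both cells are tight, $c(C)>c(C')+6r$, and $h(C)\leq h(C')$. Consider such a pair. We have $C\to C'$. If $D$ is tight and $C'\to D$, then $c(D)\leq c(C')+3r<c(C)-3r$, so $C\to D$ as well. Therefore
\[
0\geq h(C)-h(C')\geq1+\#\{D:C\to D\to C'\}-k.
\]
In other words, in the tournament on $\{D:C\to D\}$, the vertex $C'$ has fewer than $k$ incoming edges. Any tournament has at most $2k$ such vertices, as one sees by counting the edges among them. So there are at most $2kM\leq4\tau M^2$ reversed pairs, and their total probability is at most $16\tau$.

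Write $h(x,\xi)$ for the value of $h$ at the cell that contains $x$ with tag $\xi$. If two regular points have $u^*(x)>u^*(y)+8r$, the centers of their cells differ by more than $6r$. Hence
\[
\Pr\bigl(u^*(x)>u^*(y)+8r,\ h(x,\xi_x)\leq h(y,\xi_y)\bigr)\leq16\tau+2\tau.
\]
To remove the tags, let $\hat u(x)$ be a median of the step function $\xi\mapsto h(x,\xi)$. If $\hat u(x)\leq\hat u(y)$, then $h(x,\xi_x)\leq h(y,\xi_y)$ with probability at least $1/4$ over the tags. So $L_{8r}(\hat u)\leq72\tau=\ep$. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}

In each case we turn examples $(z,\ell)$ into choice data with bounded errors.

For (1), draw $x$ and $y$ independently and uniformly from $\{0,z\}$. Report $\ell$ if $(x,y)=(z,0)$, report $-\ell$ if $(x,y)=(0,z)$, and toss a fair coin if $x=y$. The law of the pair is a mixture of product measures, and choices are $(\ta,0)$-accurate for $w^*$. The classifier $\sign(\hat w\cdot z)$ has error at most four times the ranking error of $\hat w$.

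For (2), work in $\Z\times\Z^d$ with the form
\[
\bigl((x_0,x'),(y_0,y')\bigr)\mapsto y_0\,w^*\cdot x'-x_0\,w^*\cdot y'.
\]
Let an alternative be $e=(1,0)$ with probability $1/2$, and $(0,z)$ with $z\sim\nu$ otherwise. The form equals $w^*\cdot z$ at $((0,z),e)$, and vanishes when both alternatives are of the same kind. So the labels and a fair coin generate $(\ta,0)$-accurate choices. Classify $z$ as positive if the output relation ranks $(0,z)$ above $e$. Since the relation is asymmetric, this classifier has error at most four times the ranking error.

For (3), we may assume as in Section~\ref{sec:normal} that $w^*$ is an integer vector with $1\leq\abs{w^*\cdot z}\leq H$ on the support of $\nu$. Let $\la$ be the law of $(2H)^tz$, where $z\sim\nu$ and $t$ is independent and uniform on $\{1,\dots,N\}$. These alternatives have $b'=O(N\log H)$ digits.

Take two examples $(z,\ell)$ and $(z',\ell')$, and form $x=(2H)^tz$ and $y=(2H)^{t'}z'$. If $t>t'$, then $w^*\cdot(x-y)$ has the sign of $w^*\cdot z$, and we report $\ell$. If $t<t'$, we report $-\ell'$. If $t=t'$, let the choice be free of error, with a fair coin for ties. These choices are $(\ta,0)$-accurate, and we can simulate them except when $t=t'$.

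The algorithm uses $n\leq(b')^ap$ observations, where $p$ is polynomial in the remaining parameters. Since $a<1$, a polynomial $N\geq2$ gives $n/N\leq\da$. So with probability at least $1-2\da$ the simulation succeeds and returns $\hat w$ with ranking error at most $\ep$.

The event $t>t'$ has probability at least $1/4$. Conditional on it, the sign of $\hat w\cdot((2H)^tz-(2H)^{t'}z')$ differs from that of $w^*\cdot z$ with probability at most $8\ep$. Draw $(t,t',z')$ once from this conditional law, and use the expression as a classifier of $z$. By Markov's inequality, its error is at most $8\ep/\da$ with probability at least $1-\da$. Rescaling $\ep$ and $\da$ completes the proof. \qed

\end{document}
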